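\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Del}{\Delta}

\begin{document}
\title{A short proof that rank-three matroids are $Z$-Rayleigh}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
We give a short, self-contained proof of the theorem of Zhao and Zhou that
matroids of rank or corank at most three are $Z$-Rayleigh, including their
comparison of the multivariate Tutte, spanning-set and basis Rayleigh
differences. The theorem reduces to the nonnegativity of the homogeneous
components of one polynomial. We show that each component of degree at
least five dominates an average of the preceding component over
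single-element deletions, so that only degree four needs a sum of squares.
That degree is settled by summing one identity in four variables. In
particular, Wagner's theorem that rank-three matroids are basis-Rayleigh is
reproved rather than assumed, with no enumeration of small matroids.

\medskip
\noindent\textbf{Keywords:} Matroid; Rayleigh difference; multivariate Tutte
polynomial; spanning sets; negative correlation

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 05B35, 05A20, 60C05.
\end{abstract}

\section{Introduction}\label{sec:intro}
Our matroids are finite, and our terminology is that of Oxley~\cite{O}.
Throughout, $M$ has ground set $E$, rank function $r$ and dual $M^*$.
Each element $e$ carries a variable $x_e$, and $x^A$ stands for
$\prod_{e\in A}x_e$. Inequalities such as $x>0$ are read coordinatewise.

Let $F=\sum_{A\subseteq E}c_Ax^A$ be nonzero, with all $c_A\ge0$. Its
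\emph{Rayleigh difference} at two distinct elements $e,f$ is
\[
 \Del_{e,f}F=(\partial_eF)(\partial_fF)-F\,\partial_e\partial_fF,
 \qquad\text{where }\partial_e=\partial/\partial x_e,
\]
and $F$ is \emph{Rayleigh} when all these differences are nonnegative for
$x>0$. If a random set $A$ is drawn with probability proportional to
$c_Ax^A$, then the events $e\in A$ and $f\in A$ have covariance
$-x_ex_f\Del_{e,f}F/F^2$. The Rayleigh property thus says that no choice of
weights makes two elements positively correlated.

Denote by $B_M$, $I_M$ and $S_M$ the sums of $x^A$ over the bases, the
independent sets and the spanning sets of $M$. When one of them is Rayleigh,
$M$ is called $B$-, $I$- or $S$-Rayleigh accordingly~\cite{W08}. The first
property was introduced by Choe and Wagner~\cite{CW}, and Wagner~\cite{W}
established it in rank three. Semple and Welsh~\cite{SW} asked whether
rank-three matroids have the other two. For independent sets this was shown
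by Cocks~\cite{C}; see also Erickson~\cite{E}.

All three polynomials are rescaled limits of the multivariate Tutte
polynomial~\cite{Sokal}
\[
 Z_M(q,x)=\sum_{A\subseteq E}q^{-r(A)}x^A .
\]
One calls $M$ \emph{$Z$-Rayleigh} if, for each fixed $q\in(0,1]$, this
polynomial in $x$ is Rayleigh. That property implies the other
three~\cite{W08}. Mani~\cite{M} verified it for several small matroids,
among them the Fano matroid, and made the following prediction.

\begin{conjecture}[\cite{M}]\label{mani}
If $M$ or $M^*$ has rank at most three, then $M$ is $Z$-Rayleigh.
\end{conjecture}

Zhao and Zhou recently confirmed Conjecture~\ref{mani} in a stronger form.
Our purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{ZZ}]\label{main}
If $M$ or $M^*$ has rank at most three, then $M$ is $Z$-Rayleigh. When $M$
is simple and has rank three, the inequalities
\[
 q^6(\Del_{e,f}Z_M)(q,x)\ge(1-q)^2(\Del_{e,f}S_M)(x)
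 \ge(1-q)^2(\Del_{e,f}B_M)(x)\ge0
\]
hold whenever $e,f\in E$ are distinct, $0<q\le1$ and $x>0$.
\end{theorem}

The theorem contains the results of Wagner and Cocks and answers the question
of Semple and Welsh. It does not extend to rank four, where the matroid $S_8$
is not even $B$-Rayleigh~\cite{CW}. Among general methods, Lorentzian
polynomials give the Rayleigh inequalities only up to a constant
factor~\cite{BH}, and the G\aa rding polynomials of Fang and Ma do not
include the spanning-set polynomial of the Fano
matroid~\cite[Proposition~14.10]{FM}.

The proof in~\cite{ZZ} rests on a polynomial built from the lines through $e$
and $f$, called $D_G$ there and $G$ below. Its negative coefficients of
degree at least five are located by a case analysis based on K\H{o}nig's
theorem, and are then absorbed by weighted squares. Degree four is left to
Wagner's theorem, whose proof~\cite{W} tabulates the rank-three matroids on
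four, five and six elements.

We replace both arguments. A deletion inequality (Lemma~\ref{deletion})
carries nonnegativity from each degree to the next, so we never need to know
which coefficients are negative. In degree four (Lemma~\ref{quartic}) we use
the squares found by Wagner, but we take one for every pair of lines through
$e$ and $f$ other than the line $ef$, whether or not the two lines meet. The
remainder then factors, and a count of triples replaces the tables. Finally,
a single formula, valid for all $q$, yields both comparisons in
Theorem~\ref{main}.

From~\cite{ZZ} we borrow the polynomial $G$ and the description of its
coefficients, the two elementary bounds $P_T\sigma_T\succeq P_T-1$ and
$PH\succeq N$ of Section~\ref{sec:proof}, and the reduction to simple
matroids. All of these are proved here, and no result of~\cite{ZZ}
or~\cite{W} is assumed.

Section~\ref{sec:grid} fixes notation and proves the inequality for $G$.
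Section~\ref{sec:proof} derives Theorem~\ref{main} from it.

\section{Preliminaries and a polynomial inequality}\label{sec:grid}
Let $F_n$ be the homogeneous component of degree $n$ of a polynomial $F$. We
write $F\succeq F'$ when $F-F'$ has no negative coefficient. A polynomial
\emph{counts} a family of sets if it is the sum of $x^X$ over that family.
For example, $P_A=\prod_{a\in A}(1+x_a)$ counts the subsets of $A$, and
$\sigma_A=\sum_{a\in A}x_a$ counts its singletons.

If $F=F^0+x_eF^e+x_fF^f+x_ex_fF^{ef}$, with the four coefficients free of
$x_e$ and $x_f$, then
\begin{equation}\label{expand}
\begin{split}
 \Del_{e,f}F&=F^eF^f-F^0F^{ef}\\
 &=(F^{ef}-F^e)(F^{ef}-F^f)+F^{ef}(F^e+F^f-F^0-F^{ef}).
\end{split}
\end{equation}

A \emph{grid} is a finite nonempty set $U$ of points, partitioned once into
\emph{rows} and once into \emph{columns}, so that a row and a column share at
most one point. Two points are \emph{skew} if they lie in different rows and
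in different columns. A set is \emph{straight} if it lies in one row or in
one column. A row $\rho$ and a column $\kappa$ form a \emph{cross}
$\rho\cup\kappa$. Its \emph{arms} are $\rho\setminus\kappa$ and
$\kappa\setminus\rho$, and its \emph{centre} is the point of
$\rho\cap\kappa$, if there is one.

Put $P=P_U$ and $\sigma=\sigma_U$. Let $R$ count the nonempty subsets of
rows, $C$ the nonempty subsets of columns, and $H$ the skew pairs. Define
\[
 N=P-1+\sigma-R-C,\qquad G=RC+(P-1)(H-\sigma).
\]
Thus $N$ counts the sets that are not straight.

\begin{lemma}\label{quartic}
In any grid, $G_4(x)\ge0$ for $x\ge0$.
\end{lemma}
\begin{proof}
Since $R_1=C_1=\sigma$, $P_2=R_2+C_2+H$ and $P_3=R_3+C_3+N_3$, we have
\[
 G_4=\sigma(R_3+C_3)+R_2C_2+P_2H-P_3\sigma=(C_2+H)(R_2+H)-\sigma N_3 .
\]
A row $\rho$ and a column $\kappa$ cut $U$ into four parts, with total weights
\[
 a=\sigma_{\rho\cap\kappa},\qquad b=\sigma_{\rho\setminus\kappa},\qquad
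 c=\sigma_{\kappa\setminus\rho},\qquad d=\sigma_{U\setminus(\rho\cup\kappa)}.
\]
Sum the identity
\[
 (a+b)(c+d)\cdot(a+c)(b+d)=(ad-bc)^2+\sigma\,(abc+abd+acd+bcd)
\]
over all pairs $(\rho,\kappa)$. The left side sums to $4(C_2+H)(R_2+H)$,
because $C_2+H$ counts the pairs of points in different rows and $R_2+H$
those in different columns. The cubic $abc+abd+acd+bcd$ counts the triples
that meet three of the four parts. It therefore suffices to show that each
triple that is not straight is counted for at least four pairs
$(\rho,\kappa)$.

The triple is counted whenever $\rho$ separates one of its points from the
other two and $\kappa$ does the same for a different point. If the triple
meets three rows, each of them separates a different point. If it meets two
rows, both separate the same point. Columns behave alike. So three rows and
three columns give six suitable pairs, while three of one kind and two of the
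other give four. Two rows and two columns also give four: if they separated
the same point, the remaining two points would share both a row and a column.
\end{proof}

\begin{lemma}\label{deletion}
In any grid and for every $n\ge5$,
\[
 (n-2)\,G_n\succeq\sum_{z\in U}x_z\cdot\bigl(G_{n-1}|_{x_z=0}\bigr).
\]
\end{lemma}
\begin{proof}
Write $[\mu]$ for the coefficient of a monomial $\mu$ in $G$. Fix $\mu$ of
degree $n$, and let $X$ be the set of points whose exponent in $\mu$ is
exactly one. We must prove
\begin{equation}\label{goal}
 \sum_{z\in X}[\mu/x_z]\le(n-2)[\mu].
\end{equation}

Suppose first that $\mu$ is not square-free, so that $|X|\le n-2$. Both sides
vanish unless $\mu$ has the form $x_u^2x_v^2x^X$ or $x_u^2x^X$. The former
arises only from $(P-1)H$; its coefficient is $1$ if $u,v$ are skew and $0$
otherwise. For the latter, let $u$ be skew to exactly $j$ points of $X$. Then
$(P-1)(H-\sigma)$ contributes $j-1$, while $RC$ contributes $1$ if $j=0$ and
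nothing otherwise, so the coefficient is $\max\{j-1,0\}$. In both cases
$[\mu]\ge[\mu/x_z]\ge0$ for all $z\in X$, and \eqref{goal} follows.

Now let $\mu=x^X$. For any set $Y$ of at least three points,
\[
 [x^Y]=m(Y)+p(Y)-|Y|,
\]
where $m(Y)$ is the number of skew pairs in $Y$, and $p(Y)$ is the number of
ways to split $Y$ into a nonempty subset of a row and a nonempty subset of a
column. If $Y$ is straight, then $p(Y)=|Y|$. Otherwise $Y$ lies in at most
one cross, since two crosses meet in a straight set or in at most two points.
If there is no such cross, then $p(Y)=0$. If there is one, only its centre
can go to either part, so $p(Y)=2$ when $Y$ contains the centre and $p(Y)=1$
when it does not.

\emph{Case 1: $X$ lies in a cross.} Let $X$ have $k$ and $l$ points in the
two arms and $\varepsilon\in\{0,1\}$ at the centre. Then $m(X)=kl$, so
$[x^X]$ equals $(k-1)(l-1)$ if $kl>0$ and $0$ otherwise. The same rule
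applies to each set $X-z$. If $\min\{k,l\}\le1$, both sides of \eqref{goal}
vanish. If not, the left side is
\[
 \varepsilon(k-1)(l-1)+k(k-2)(l-1)+l(l-2)(k-1)
 \le(\varepsilon+k+l-2)(k-1)(l-1),
\]
because $k(k-2)\le(k-1)^2$, and likewise for $l$. This is \eqref{goal}.

\emph{Case 2: $X$ lies in no cross.} Then $p(X)=0$, and no set $X-z$ is
straight. Suppose that $p(X-z)>0$, so that $X-z$ lies in a cross avoiding
$z$. At most two points of this cross share a row or a column with $z$, so
$z$ is skew to at least $n-3\ge2$ points of $X$. Charge one unit to $z$. If
$p(X-z)=2$, charge a second unit to the centre of the cross, which belongs to
$X$ and is skew to $z$ but to no other point of $X$. A point skew to two or
more points of $X$ can be charged only by itself, and a point skew to just
one can be charged only by that one. Hence $\sum_{z\in X}p(X-z)\le n$. As
each skew pair survives exactly $n-2$ deletions,
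\[
 \sum_{z\in X}[x^{X-z}]\le(n-2)m(X)+n-n(n-1)=(n-2)[x^X].\qedhere
\]
\end{proof}

By induction on $n$, the two lemmas give
\begin{equation}\label{components}
 G_n(x)\ge0\qquad\text{for all $n\ge4$ and $x\ge0$.}
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}
Until the final proof, $M$ is simple of rank three and $e,f$ are fixed
distinct elements. Let $\ell$ be the line (rank-two flat) through $e$ and
$f$, and set $T=\ell\setminus\{e,f\}$ and $U=E\setminus\ell$. Any two
elements lie on exactly one line, so $U$ is a grid whose rows are cut out by
the other lines through $e$ and whose columns are cut out by the other lines
through $f$. The notation of Section~\ref{sec:grid} refers to this grid.

Let $K$ count the rank-two subsets of $T\cup U$ whose closure contains
neither $e$ nor $f$. These include the skew pairs and all pairs meeting both
$T$ and $U$, so $K\succeq H+\sigma_T\sigma$. Moreover
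$P_T\sigma_T\succeq P_T-1$, since a nonempty subset of $T$ consists of one
element and a subset of the rest. Therefore
\begin{equation}\label{J}
 J:=P_TK-(P_T-1)\sigma\succeq H .
\end{equation}

Put $t=1-q$ and $W=\sum_{A\subseteq E}q^{3-r(A)}x^A$. This polynomial equals
$q^3Z_M$ for $q>0$ and $S_M$ for $q=0$. We expand it as in \eqref{expand}.
First, $W^{ef}=P_T(P-1+q)$, because a set containing $e$ and $f$ has rank
three if it meets $U$ and rank two otherwise. For $X\subseteq T\cup U$, the
table lists the ranks of $X$, $X+e$, $X+f$, $X+e+f$, and the resulting
coefficient of $x^X$ in the other three factors.
\[
\begin{array}{l|c|c|c|c}
 X&\text{ranks}&W^{ef}-W^e&W^{ef}-W^f&W^e+W^f-W^0-W^{ef}\\ \hline
 \text{empty}&0,1,1,2&qt&qt&-qt^2\\
 \text{one point of }U&1,2,2,3&t&t&-t^2\\
 \text{one point of }T&1,2,2,2&0&0&qt\\
 \text{rank two, in a row}&2,2,3,3&t&0&0\\
 \text{rank two, in a column}&2,3,2,3&0&t&0\\
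 \text{counted by }K&2,3,3,3&0&0&t
\end{array}
\]
Any other $X$ is spanning or is a rank-two subset of $T$; its four ranks
agree, so it contributes nothing. Thus \eqref{expand} reads
\begin{equation}\label{master}
 \Del_{e,f}W=t^2(R+q)(C+q)
 +t(P-1+q)\,P_T\bigl(K+q\sigma_T-t(\sigma+q)\bigr).
\end{equation}

\begin{proposition}\label{spanning}
For $x>0$, we have $\Del_{e,f}S_M\ge\Del_{e,f}B_M\ge0$.
\end{proposition}
\begin{proof}
Setting $q=0$ in \eqref{master} and using \eqref{J}, we get
\begin{equation}\label{DS}
 \Del_{e,f}S_M=RC+(P-1)(J-\sigma)\succeq G .
\end{equation}
By \eqref{components}, each homogeneous component of $\Del_{e,f}S_M$ of
degree at least four is nonnegative for $x>0$. Now $S_M$ is the cubic form
$B_M$ plus terms of higher degree. So $\Del_{e,f}S_M$ is the quartic form
$\Del_{e,f}B_M$ plus terms of higher degree, and both inequalities follow.
\end{proof}

\begin{proposition}\label{tutte}
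For $x>0$ and $0<q\le1$, we have $\Del_{e,f}W\ge t^2\Del_{e,f}S_M$.
\end{proposition}
\begin{proof}
The definition of $J$ and the bound $P_T\sigma_T\succeq P_T-1$ give
\[
 P_T(K+q\sigma_T)\ge J+(P_T-1)(\sigma+q)\ge J+t(P_T-1)(\sigma+q).
\]
Insert this in \eqref{master}. Using $P-1+q=t(P-1)+qP$ and \eqref{DS}, we find
\begin{align*}
 \Del_{e,f}W&\ge t^2(R+q)(C+q)+t(P-1+q)\bigl(J-t(\sigma+q)\bigr)\\
 &=t^2\Del_{e,f}S_M+qt\,(PJ-tN).
\end{align*}
A set that is not straight contains a skew pair: take two of its points in
different rows, and if they share a column, any point of the set outside that
column is skew to one of them. Hence $PJ\succeq PH\succeq N\succeq0$, and the
last term above is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $\Del_{e,f}W=q^6\Del_{e,f}Z_M$, Propositions~\ref{spanning}
and~\ref{tutte} prove the theorem for simple matroids of rank three.

Let $M$ be any matroid of rank at most three, and fix distinct elements
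$e,f$. Adding a coloop $c$ multiplies $Z_M$ by $1+x_c/q$, which leaves the
sign of $\Del_{e,f}Z_M$ unchanged, so we may assume that the rank is three.
Apply the first line of \eqref{expand} to $F=Z_M$. If $e$ is a loop, then
$F^e=F^0$ and $F^{ef}=F^f$, so the difference is zero; the same goes for $f$.
If $e$ and $f$ are parallel, then $F^e=F^f=F^{ef}\ge F^0$ because $q\le1$, so
the difference is nonnegative.

Otherwise, choose a simplification $M'$ of $M$ containing $e$ and $f$. For an
element $u$ of $M'$, let $y_u$ count the nonempty subsets of its parallel
class in $M$. With $L$ the set of loops, $Z_M(q,x)=P_LZ_{M'}(q,y)$, and the
chain rule yields
\[
 (\Del_{e,f}Z_M)(q,x)
 =P_L^2\,(\partial_ey_e)(\partial_fy_f)\,(\Del_{e,f}Z_{M'})(q,y)\ge0 .
\]
So $M$ is $Z$-Rayleigh.

Finally, the rank formula for the dual gives
$Z_{M^*}(q,x)=q^{r(E)-|E|}x^EZ_M(q,q/x)$, where $q/x=(q/x_u)_{u\in E}$. The
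random set attached to $Z_{M^*}(q,x)$ is therefore distributed as the
complement of the one attached to $Z_M(q,q/x)$. Complementation preserves
pairwise covariances, so $M^*$ is $Z$-Rayleigh as well.
\end{proof}

\section*{AI Declaration}
The arguments and text of this paper were produced by Claude, an AI model.
The proofs use no computer calculation and have not been formally verified.

\end{document}
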